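\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hypo}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ai}{\mathbf{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Can}{Can}
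\DeclareMathOperator{\diag}{diag}

\title[The canonical filtration in arbitrary weight]{Hasse invariants, Hodge--Tate periods and the canonical filtration in arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hasse invariant, canonical filtration, Hodge--Tate filtration, Breuil--Kisin--Fargues module, $p$-divisible group}
\subjclass[2020]{14F30 (primary), 14L05 (secondary)}

\begin{document}

\begin{abstract}
Let $X$ be a smooth proper formal scheme over the ring of integers of $\mathbb{C}_p$, with torsion-free Hodge cohomology. We bound the distance from the Hodge--Tate filtration of $H^m(X,\Z_p)\otimes\mathbb{C}_p$ to the rational flags in terms of the Hasse invariants of $X$ modulo $p$. This gives a canonical filtration on $H^m(X,\Z/p^n)$, for every degree $m$ and every prime $p$, under the bound found by Katz and Lubin for elliptic curves. We compute its degree, and prove a $\mu$-ordinary version of the estimate for all Breuil--Kisin--Fargues modules with an unramified action. \\
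For $p$-divisible groups we also prove the converse inequality, with a constant independent of the height. Finally, for $p\geq5$ and Hasse invariant of valuation at most $1/3$, we give an exact formula for the distance in terms of the Dieudonn\'e module modulo $p$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a complete algebraically closed extension of $\Q_p$, with ring of integers $O_K$ and valuation normalized by $v(p)=1$. An elliptic curve over $O_K$ with ordinary reduction has a distinguished cyclic subgroup of order $p^n$ for each $n$. Katz and Lubin (\cite{Ka}) found that this subgroup survives for a curve with supersingular reduction, as long as the valuation of its Hasse invariant is less than $1/(p^{n-2}(p+1))$. This canonical subgroup has since been constructed for abelian schemes and $p$-divisible groups. In the presence of an unramified action it becomes the canonical filtration of Hernandez (\cite{He}), whose partial degrees were computed by Bijakowski (\cite{Bi}).

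These results suggest two questions. The first concerns higher cohomology. Ordinarity makes sense for any smooth proper variety, and Bloch and Kato (\cite{BK}) showed that it gives a filtration on $p$-adic \'etale cohomology. Does this filtration survive modulo $p^n$ for varieties which are only close to being ordinary? The second is related to the problem, raised in \cite{Bi}, of finding the real invariants of a $p$-divisible group over $O_K$. A small Hasse invariant is a sufficient condition for the existence of canonical subgroups. What does it measure exactly on the generic fiber? \\

We approach both questions through the Hodge--Tate filtration. Let $T$ be a finite free $\Z_p$-module and $L\subset T\otimes K$ a subspace. The \emph{depth} $\delta(L)\in[0,\infty]$ is the supremum of the reals $s$ such that $L$ is congruent modulo $p^s$ to a subspace defined over $\Q_p$. If $\delta(L)>n-1$, then $L$ determines a direct summand $\Can_n(L)$ of $T/p^n$. It is convenient to rescale the depth by the decreasing function
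$$\psi_p(\delta)=\int_\delta^\infty p^{-\lfloor t\rfloor}\,dt,$$
which is linear between consecutive integers and satisfies $\psi_p(n)=p^{1-n}/(p-1)$.

Let $X$ be a smooth proper formal scheme over $O_K$ with torsion-free Hodge cohomology. Fix $m$, and let $L_0\subset L_1\subset\cdots$ be the Hodge--Tate filtration of $H^m(X_K,\Z_p)\otimes K$, with $L_i/L_{i-1}\simeq H^{m-i}(X_K,\Omega^i)$. The de Rham cohomology of $X$ modulo $p$ has a conjugate filtration and a Hodge filtration. The $i$-th Hasse map goes from the $i$-th step of the former to the quotient of the same rank defined by the latter. Let $w_i\in[0,1]$ be the largest valuation of an elementary divisor of this map. It is at most the valuation of the determinant, which is the usual Hasse invariant.

\begin{bigtheo}
For all $p$, $m$ and $i$, one has
$$\psi_p(\delta(L_i))\leq\frac{p+1}{p-1}\,w_i .$$
In particular, if $w_i<1/(p^{n-2}(p+1))$, then $H^m(X_K,\Z/p^n)$ has a canonical direct summand, free of rank $\dim L_i$. These summands form a filtration, compatible with pullbacks, cup products, duality and the Galois action. The bound on $w_i$ is optimal for all $m\geq1$ and $n\geq2$.
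\end{bigtheo}

The precise statement is Theorem \ref{main}. The formula relating the degree of the canonical subgroup to the Hasse invariant also extends to all weights (Proposition \ref{degree}). When an unramified extension of $\Q_p$ acts, the action can prevent ordinarity. The inequality then holds for a $\mu$-ordinary Hasse invariant, with $p$ replaced by the cardinality of the residue field. This version is valid for every finite free Breuil--Kisin--Fargues module (Theorem \ref{muord}). \\

We turn to the second question. A $p$-divisible group $G$ has a single Hasse map and a single Hodge--Tate subspace, hence two reals $w(G)$ and $\delta(G)$. Each of them controls the other, uniformly in the height and the dimension.

\begin{bigtheo}
For every prime $p$ and every $p$-divisible group $G$ over $O_K$, one has
$$w(G)\leq\psi_p(\delta(G))\leq\frac{p+1}{p-1}\,w(G).$$
\end{bigtheo}

One can locate $\psi_p(\delta(G))$ inside this interval. Choose a basis of the Dieudonn\'e module of $G$ over $O_K/p$ whose last vectors span the Hodge filtration. The Frobenius and the Verschiebung then have matrices $\mat A0C0$ and $\mat00{C'}{D'}$. Lift $A$, $C$ and $D'$ to the ring of integers of the tilt of $K$. Let $A_j$ and $D'_j$ be obtained from $A$ and $D'$ by taking the $p^j$-th root of each entry.

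\begin{bigtheo}
Assume that $p\geq5$ and $0<w(G)\leq1/3$. Then
$$\psi_p(\delta(G))=-\lim_{k\to\infty}v\Big((D'_1\cdots D'_k)^{-1}\,C\,(A_k\cdots A_1A_0)^{-1}\Big),$$
where the valuation of a matrix is the minimum of the valuations of its entries.
\end{bigtheo}

In this range, we thus have a necessary and sufficient condition, depending only on $G$ modulo $p$, for $\Can_n$ to be defined: the right-hand side must be less than $p^{2-n}/(p-1)$. For a group of Hilbert type whose partial Hasse invariants have valuations $(e_i)_{i\in\Z/f}$, the formula reads
$$\psi_p(\delta(G))=\max_i\Big(e_i+2\sum_{j\geq1}p^{-j}e_{i+j}\Big).$$
It follows that both constants in the second theorem are optimal for $p\geq5$. We do not prove a converse inequality in higher weight, although Proposition \ref{leading} gives partial information there. All our statements concern objects over $O_K$, and we do not discuss families. \\

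\textbf{Relation with earlier work.} Canonical subgroups in higher dimension were constructed by Abbes and Mokrane (\cite{AM}), Andreatta and Gasbarri (\cite{AG}), Fargues (\cite{Fa}), Rabinoff (\cite{Ra}) and Hattori (\cite{Hat}), among others. Hattori's existence theorem reaches the bound of Katz and Lubin. Nath (\cite{Na}) recently extended the theory to reductive groups with a minuscule cocharacter. All these works concern the minuscule case, and we claim no novelty for the existence of canonical subgroups of $p$-divisible groups.

For abelian varieties, the depth is the measure of ordinarity introduced by Chojecki, Hansen and Johansson (\cite{CHJ}), and the annihilator of $\Can_n$ is their pseudocanonical subgroup. It is known that the depth and the Hasse invariant define cofinal systems of neighborhoods of the ordinary locus (\cite{Sc}, \cite{CHJ}, \cite{DRW}). For groups of dimension one, Fargues (\cite{Fa2}) studied the Hodge--Tate map by means of the Newton polygon of the multiplication by $p$.

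Our contraction on a Grassmannian descends from the construction of the unit root subcrystal by Dwork and Katz. Contractions of this kind are used in \cite{Hat} and \cite{Na} to produce Frobenius-stable submodules. Here we apply one to the inverse iterates of the Frobenius, for a Gauss valuation on overconvergent Witt vectors. It produces an Artin--Schreier equation for the Hodge--Tate coordinate. No isogeny is needed, which is why the weights can be arbitrary. \\

The first section defines the invariants and describes them by matrices. The second one studies the Artin--Schreier equation, and the third one proves the main estimate. The canonical filtration is constructed in the fourth section. The last section treats $p$-divisible groups.

\section{Hasse invariants in arbitrary weight}

\subsection{Definition}

For a real $s\geq0$, put $\m_s=\{x\in O_K,\ v(x)\geq s\}$. The valuation of a matrix is the minimum of those of its entries. If $Z$ is a matrix of size $(N-d)\times d$, we write $\gr(Z)$ for the span of the columns of $\col1Z$.

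Let $X$ be a smooth proper formal scheme over $O_K$, with generic fiber $X_K$ and reduction $X_1$ modulo $p$. We always make the following assumption on $X$.

\begin{hypo}\label{hyp}
The $O_K$-modules $H^b(X,\Omega^a)$ are torsion-free for all $a$ and $b$.
\end{hypo}

\noindent It holds for instance for abelian schemes, K3 surfaces and smooth complete intersections in projective space. We fix a degree $m$, denote by $h^a$ the rank of $H^{m-a}(X,\Omega^a)$, and put $d_i=h^0+\dots+h^i$.

\begin{defi}
The $i$-th Hasse map is the natural map
$$Ha_i:H^m(X_1,\tau^{\leq i}\Omega^\bullet)\longrightarrow H^m(X_1,\Omega^\bullet/\Omega^{>i}).$$
Both sides are free of rank $d_i$ over $O_K/p$ (see Proposition \ref{normal}). Write the cokernel as $\bigoplus_jO_K/x_j$, with $v(x_j)\leq1$. We set $w_i=\max_jv(x_j)$ and $ha_i=\sum_jv(x_j)$.
\end{defi}

\subsection{The depth of a subspace}

Let $F\subset K$ be the unramified extension of $\Q_p$ of degree $f$, and $q=p^f$. The case $f>1$ is only needed in section \ref{secmu}.

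\begin{defi}
Let $T$ be a finite free $O_F$-module, and $L\subset T\otimes_{O_F}K$ a subspace. A direct summand $T'$ of $T$ approximates $L$ to order $s$ if $T'\otimes O_K$ and $L\cap(T\otimes O_K)$ have the same image in $T\otimes O_K/\m_s$. The depth $\delta(L)$ is the supremum of the reals $s\geq0$ for which such a summand exists.
\end{defi}

Put $\psi(\delta)=\psi_q(\delta)=\int_\delta^\infty q^{-\lfloor t\rfloor}dt$. We have $\psi(0)=q/(q-1)$, $\psi(\delta+1)=\psi(\delta)/q$, and
\begin{equation}\label{psi}
\psi(\delta)=q^{1-n}\Big(n+\frac1{q-1}-\delta\Big)\qquad\text{for } n-1\leq\delta\leq n .
\end{equation}
For $x\in O_K/O_F$, set $\|x\|=\psi(\sup_{t\in O_F}v(x-t))$. Then $\|x+y\|\leq\max(\|x\|,\|y\|)$ and $\|px\|=\|x\|/q$. For a matrix we take the maximum over the entries.

After a permutation of a basis of $T$, any subspace is the graph of a matrix $z$ with entries in $O_K$. A summand approximating it to positive order is then a graph as well. Hence
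\begin{equation}\label{graph}
\psi(\delta(\gr(z)))=\|z\| .
\end{equation}

\subsection{Relation with Breuil--Kisin--Fargues modules}

Let $K^\flat$ be the tilt of $K$, with ring of integers $O^\flat$ and valuation $v(x)=v(x^\sharp)$. Let $\Ai=W(O^\flat)$, with its Frobenius $\varphi$ and Fontaine's map $\theta:\Ai\to O_K$. We put $\sigma=\varphi^f$, and identify $O_F$ with $W(\mathbb{F}_q)\subset\Ai$ through $\theta$. Choose $\varpi\in O^\flat$ with $\varpi^\sharp=p$, and set $\xi=p-[\varpi]$. Then $\Ai/(p,\xi)=O^\flat/\varpi=O_K/p$. Let $\pi=[\varepsilon]-1$, where $\varepsilon$ is a compatible system of primitive $p$-power roots of unity. Note that $\theta\varphi^{-j}(\pi)\neq0$ for $j\geq1$.

A bar denotes reduction modulo $p$. For integers $\ba=(a_1,\dots,a_N)$, we write $t^\ba=\diag(t^{a_1},\dots,t^{a_N})$.

We use the following facts about the complex $A\Omega$ attached to $X$, from \cite{BMS} Theorems 8.3, 9.2, 13.3, 14.1 and 14.3.
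\begin{itemize}
\item The complex $R\Gamma(X,A\Omega)$ is perfect over $\Ai$. After inverting $\pi$, it is $\varphi$-equivariantly isomorphic to $R\Gamma(X_K,\Z_p)\otimes\Ai[1/\pi]$.
\item The complex $A\Omega/\xi$ is the de Rham complex. The complex $\widetilde\Omega=A\Omega/\varphi(\xi)$ has cohomology sheaves isomorphic to the $\Omega^a$, and its truncations induce the Hodge--Tate filtration after inverting $p$.
\item The Hodge--de Rham and Hodge--Tate spectral sequences of $X_K$ degenerate.
\end{itemize}
We also use the Nygaard filtration $\N^a$ of $A\Omega=\N^0$ (\cite{BMS2} section 9). It has maps $\varphi/\varphi(\xi)^a:\N^a\to A\Omega$, which identify $\N^a/\N^{a+1}$ with $\tau^{\leq a}\widetilde\Omega$. Moreover $\N^a/\xi\N^{a-1}\simeq\Omega^{\geq a}$. Both quotients map naturally to $\Omega^a[-a]$, and the two maps $\N^a\to\Omega^a[-a]$ agree.

\begin{prop}\label{normal}
The modules $M=H^m(X,A\Omega)$ and $T=H^m(X_K,\Z_p)$ are free, of rank $N=\sum h^a$. Let $a_1\leq\dots\leq a_N$ be the sequence containing $h^a$ times each integer $a$. There is a basis of $M$ with the following properties.
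\begin{enumerate}
\item The matrix of $\varphi$ is $U\varphi(\xi)^\ba$, with $U\in GL_N(\Ai)$.
\item The matrix of $Ha_i$ is the upper left block of size $d_i$ of $U$, reduced modulo $(p,\xi)$.
\item Let $P\in GL_N(\Ai[1/\pi])$ be the matrix of the isomorphism $M[1/\pi]\simeq T\otimes\Ai[1/\pi]$. Then $\varphi(P)=PU\varphi(\xi)^\ba$, and $L_i$ is spanned by the first $d_i$ columns of $\theta\varphi^{-1}(PU)$.
\end{enumerate}
\end{prop}

\begin{proof}
We adapt the proof of Mazur's theorem in \cite{BO} section 8. By Hypothesis \ref{hyp}, the two spectral sequences degenerate over $O_K$. The cohomology modules of $\Omega^{\geq a}$ and $\tau^{\leq a}\widetilde\Omega$ are therefore free, and filter those of $\Omega^\bullet$ and $\widetilde\Omega$ by direct summands.

Represent $R\Gamma(X,A\Omega)$ by a minimal complex of free modules over the local ring $\Ai$. The ranks of its terms are the de Rham Betti numbers. These are also the dimensions of its cohomology over the fraction field, so the differentials vanish. Thus all the $H^j(X,A\Omega)$ are free, and so are the $H^j(X_K,\Z_p)$.

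We prove by induction on $a$ that $H^j(\N^a)\to H^j(\tau^{\leq a}\widetilde\Omega)$ is surjective for all $j$. The statement for smaller values of $a$ shows that $H^j(\N^b)$ injects into $H^j(A\Omega)$ for $b\leq a$. Hence $\xi:H^{j+1}(\N^{a-1})\to H^{j+1}(\N^a)$ is injective, where $\N^{-1}=\N^0$. So $H^j(\N^a)$ surjects onto $H^j(\Omega^{\geq a})$, and then onto $H^{j-a}(\Omega^a)$. Since $\xi H^j(\N^{a-1})$ surjects onto $H^j(\tau^{\leq a-1}\widetilde\Omega)$, the statement for $a$ follows.

Choose elements $f_k\in H^m(\N^{a_k})$ lifting bases of the modules $H^{m-a}(\Omega^a)$, and write $\varphi(f_k)=\varphi(\xi)^{a_k}g_k$. The $f_k$ with $a_k\geq a$ reduce to a basis of $H^m(\Omega^{\geq a})$. The $g_k$ with $a_k\leq a$ reduce to a basis of $H^m(\tau^{\leq a}\widetilde\Omega)$. By Nakayama's lemma, $(f_k)$ and $(g_k)$ are bases of $M$. This gives (1) and (3), the columns of $U$ being the $g_k$ written in the basis $(f_k)$.

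Finally $\varphi(\xi)\in(p,\xi)$, so the de Rham complex of $X_1$ is a base change of $\widetilde\Omega$. This base change commutes with truncation, because the cohomology sheaves of $\widetilde\Omega$ are flat over $O_K$. This gives (2).
\end{proof}

The next definition isolates what the main estimate needs.

\begin{defi}\label{datum}
Let $0<d<N$. A Frobenius datum consists of non-negative integers $a_1\leq\dots\leq a_N$ with $a_d<a_{d+1}$, and of matrices $U\in M_N(\Ai)$ and $P\in GL_N(\Ai[1/\pi])$, such that
$$\sigma(P)=c\,PU\sigma(\xi)^\ba$$
for some scalar $c\in W(K^\flat)^\times$. We write $U=\mat ABCD$ with $A$ of size $d$. The exponent of the datum is $w=-v(\bar A^{-1})$, or $\infty$ if $\bar A$ is singular. Its subspace $L\subset K^N$ is the span of the first $d$ columns of $\theta\sigma^{-1}(PU)$. The depth of $L$ is taken with respect to $O_F^N$.
\end{defi}

\noindent For $0<d_i<N$, Proposition \ref{normal} gives a datum with $q=p$, $L=L_i$ and $\min(w,1)=w_i$.

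\section{An Artin--Schreier period map}

\subsection{Overconvergent Witt vectors}

For $r>0$, let $\R_r$ be the set of $x=\sum_{j\geq0}p^j[x_j]\in W(K^\flat)$ such that $v(x_j)+jr\to\infty$, and put $v_r(x)=\min_j(v(x_j)+jr)$. Then $\R_r$ is a ring, and $v_r$ is a valuation for which it is complete (\cite{KL} section 5.1). The following properties are immediate.
\begin{itemize}
\item If $r\leq r'$, then $\R_r\subset\R_{r'}$ and $v_r(x)\leq v_{r'}(x)\leq v(\bar x)$. Moreover $v_{r'}(x)\geq\min(v(\bar x),v_r(x)+r'-r)$.
\item The map $\sigma:\R_r\to\R_{qr}$ is an isomorphism, and $v_{qr}(\sigma x)=qv_r(x)$.
\item The map $\theta$ extends to a ring homomorphism $\R_1\to K$, and $v(\theta x)\geq v_1(x)$.
\end{itemize}

\begin{lemm}\label{inverse}
Let $Q$ be a square matrix over $\Ai$.
\begin{enumerate}
\item If $v(\bar Q^{-1})=-s$ and $r>s$, then $Q$ is invertible over $\R_r$ and $v_r(Q^{-1})\geq-s$.
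\item If $S$ is a matrix over $W(K^\flat)$ with $\sigma(S)=SQ$ or $\sigma(S)=QS$, then $S$ has entries in $\Ai$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $t\in O^\flat$ of valuation $s$, and lift $t\bar Q^{-1}$ to a matrix $Q'$ over $\Ai$. Then $QQ'=[t](1+p[t]^{-1}Q'')$ with $Q''$ over $\Ai$, and $v_r(p[t]^{-1})>0$. This proves (1).

For (2), let $\nu$ be the least valuation among the first $n$ Teichm\"uller coefficients of the entries of $S$. The equation gives $q\nu\geq\nu$, so $\nu\geq0$.
\end{proof}

Since $K^\flat$ is algebraically closed, there exists $\mu\in W(K^\flat)^\times$ with $\sigma(\mu)=\sigma(\xi)\mu$. By the lemma, $\mu\in\Ai$. Put $t_j=\sigma^{1-j}(\xi)$ for $j\geq1$. We have $v(\bar\mu)=q/(q-1)$, and
\begin{equation}\label{mu}
\mu=t_1\cdots t_k\,\sigma^{-k}(\mu),\qquad v_r(t_j)=\min(r,q^{1-j}),\qquad v_r(\mu)=\sum_{j\geq1}\min(r,q^{1-j}).
\end{equation}

\begin{lemm}\label{AS}
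Let $x\in\R_r$ with $v_r(x)\geq s$. The equation $\sigma(y)-y=x$ has a solution $y\in\R_r$ with $v_r(y)\geq\max(s,s/q)$. The solutions in $W(K^\flat)$ are the elements of $y+O_F$.
\end{lemm}

\begin{proof}
Let $I$ be the set of elements $\sum p^j[x_j]$ of $W(K^\flat)$ with $v(x_j)+jr\geq s$ for all $j$. It is a $p$-adically closed subgroup. Let $p^j[u]$ be the first non-zero term of $x$. The equation $u_1^q-u_1=u$ has a root with $v(u_1)\geq v(u)$ and $v(u_1^q)\geq v(u)$. Then $p^j[u_1]$ and $p^j[u_1^q]$ lie in $I$, and $x-(\sigma-1)(p^j[u_1])$ lies in $I\cap p^{j+1}W(K^\flat)$.

Iterating, we get a solution $y$ with $y\in I$ and $\sigma(y)\in I$. The second condition means that $v(y_j)\geq(s-jr)/q$ for all $j$. It implies $y\in\R_r$ and $v_r(y)\geq s/q$. The last assertion is clear.
\end{proof}

\subsection{Definition and estimates}

\begin{defi}
Let $x\in\R_1$, and let $y\in\R_1$ satisfy $\sigma(y)-y=\mu x$. We define $\per(x)\in K/O_F$ to be the class of $\theta(y)$.
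\end{defi}

\noindent The map $\per$ is well defined and additive by Lemma \ref{AS}.

\begin{prop}\label{perbound}
Let $0\leq\rho<q/(q-1)$. Assume that $x\in\R_r$ and $v_r(x)\geq-\rho$ for all $r>(q-1)\rho/q$. Then $\per(x)\in O_K/O_F$ and $\|\per(x)\|\leq\rho$. In particular $\per$ vanishes on $\Ai$.
\end{prop}

\begin{proof}
The case $\rho=0$ follows from the others by passing to the limit. Let $n\geq1$ be such that $\psi(n)\leq\rho<\psi(n-1)$, and put $r=q^{1-n}$. Then $r>(q-1)\rho/q$, and \eqref{mu} gives $v_r(\mu)=r(n+\frac1{q-1})$. Choose $y\in\R_r$ with $\sigma(y)-y=\mu x$ and $v_r(y)\geq v_r(\mu)-\rho$.

The element $\sigma^k(\mu)$ is divisible by $\xi$ for every $k\geq0$. Hence $\theta\sigma^{k+1}(y)=\theta\sigma^k(y)$ for $0\leq k\leq n-2$, and
$$v(\theta y)=v(\theta\sigma^{n-1}y)\geq\frac{v_r(y)}r\geq n+\frac1{q-1}-\frac\rho r .$$
The last number lies in $(n-1,n]$, and its image by $\psi$ is $\rho$ by \eqref{psi}.
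\end{proof}

This estimate is an equality for Teichm\"uller elements.

\begin{prop}\label{perexact}
Let $u\in K^\flat$ with $v(u)=-\rho$ and $0<\rho\leq q/(q-1)$. Then $\per([u])\in O_K/O_F$ and $\|\per([u])\|=\rho$.
\end{prop}

\begin{proof}
Assume first that $\rho>1/(q-1)$. Then $s=v(\bar\mu u)=q/(q-1)-\rho$ lies in $[0,1)$, and $\psi(s)=\rho$. Choose $y_0$ of valuation $s$ with $y_0^q-y_0=\bar\mu u$. We have $\mu[u]-[y_0^q]+[y_0]=px$ with $v_1(x)\geq s-1$. By Lemma \ref{AS}, the equation $\sigma(y)-y=\mu[u]$ has a solution $y=[y_0]+py'$ with $v_1(py')\geq1+(s-1)/q>s$.

If $s>0$, then $\theta(y)$ has the non-integral valuation $s$. If $s=0$, then the residue class of $y_0$, and hence that of $\theta(y)$, is not in $\mathbb{F}_q$. In both cases $\|\theta(y)\|=\psi(s)$.

Assume now that $\rho\leq1/(q-1)$. If $\sigma(y)-y=\mu[u]$, then $\sigma(y)$ solves the equation attached to $\sigma(\xi)[u^q]=p[u^q]-[\varpi u]^q$, and $\theta\sigma(y)=\theta(y)$. Since $[\varpi u]\in\Ai$, we get $\per([u])=p\per([u^q])$. This reduces the statement for $\rho$ to the statement for $q\rho$. After finitely many steps we are in the first case.
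\end{proof}

\section{The Hodge--Tate filtration near the ordinary locus}

\subsection{A contraction}

We fix integers $a_1\leq\dots\leq a_N$ as in Definition \ref{datum}, and put $\ba'=(a_1,\dots,a_d)$. The entries of a matrix of size $(N-d)\times d$ are indexed by the pairs $(k,l)$ with $l\leq d<k$. In the next lemma the base ring is $\R_r$ or $K^\flat$, and $v$ is its valuation.

\begin{lemm}\label{contr}
Let $U=\mat ABCD$ with $v(U)\geq0$ and $v(A^{-1})\geq-s$, and let $t$ satisfy $v(t)>(q+1)s$. For a matrix $Z$ with $v(Z)\geq-qs$, put $Y=(t^{a_k-a_l}Z_{kl})_{k,l}$. Then $A+BY$ is invertible. Its inverse and the matrix $R(Z)=(C+DY)(A+BY)^{-1}$ have valuation at least $-s$. Moreover
\begin{align}
Ut^\ba\col1Z&=U\col1Yt^{\ba'}=\col1{R(Z)}(A+BY)t^{\ba'},\label{transport}\\
R(Z')-R(Z)&=(D-R(Z)B)(Y'-Y)(A+BY')^{-1}.\label{diff}
\end{align}
In particular, if $Z'-Z=xH$ for a scalar $x$, then $R(Z')-R(Z)=txH^+$ with $v(H^+)\geq v(H)-2s$.
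\end{lemm}

\begin{proof}
Since $a_k-a_l\geq1$, we have $v(Y)\geq v(t)-qs>s$. So $v(A^{-1}BY)>0$, which gives the first assertions. The relation \eqref{transport} is a direct computation. To check \eqref{diff}, multiply on the right by $A+BY'$ and use $R(Z)(A+BY)=C+DY$. The last assertion follows from \eqref{diff}.
\end{proof}

\subsection{The main estimate}

Consider a Frobenius datum of exponent $w<q/(q+1)$, and put
$$r_0=\frac{q+1}q\,w<1,\qquad\rho_0=\frac{q+1}{q-1}\,w .$$
We permute the rows of $P$ so that, among the maximal minors of the first $d$ columns of $\bar P$, the top one has the least valuation. These columns of $P$ then span $\gr(\zeta)$, for a matrix $\zeta$ over $W(K^\flat)$ with $v(\bar\zeta)\geq0$. Define a matrix $E$ over $W(K^\flat)$ by
$$\sigma(\zeta)-\zeta=\mu E .$$

\begin{prop}\label{key}
For every $r>r_0$, the matrices $\zeta$ and $E$ have entries in $\R_r$, with $v_r(\zeta)\geq0$ and $v_r(E)\geq-\rho_0$. Moreover $L=\gr(\theta(\zeta))$.
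\end{prop}

\begin{proof}
Fix $r>r_0$. We write $P_j$, $U_j$, $A_j$, \dots, $\mu_j$ for the images of $P$, $U$, $A$, \dots, $\mu$ by $\sigma^{-j}$. Up to a scalar, $P_{j-1}$ is equal to $P_jU_jt_j^\ba$. \\

\emph{Step 1: two sequences of subspaces.} By Lemma \ref{inverse} and \eqref{mu}, we have $v_r(A_j^{-1})\geq-w/q^j$ for $j\geq0$, and $v_r(t_j)>(q+1)w/q^j$ for $j\geq1$. Summing the latter inequalities gives
\begin{equation}\label{gap}
v_r(\mu)>\rho_0 .
\end{equation}
For $j\geq1$, Lemma \ref{contr} applies over $\R_r$ to $U_j$ and $t_j$, with $s=w/q^j$. Let $R_j$ be the resulting map. It sends the matrices of valuation at least $-w/q^{j-1}$ to matrices of valuation at least $-w/q^j$. We can thus define
$$Z_0=0,\qquad Z'_0=CA^{-1},\qquad Z_j=R_j(Z_{j-1}),\qquad Z'_j=R_j(Z'_{j-1}).$$
The first $d$ columns of $\sigma(P)$ span $P\gr(Z_0')$. By \eqref{transport}, we get for all $k$ the following equalities of submodules of $W(K^\flat)^N$:
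\begin{equation}\label{spans}
\gr(\zeta)=P_k\gr(Z_k),\qquad\gr(\sigma\zeta)=P_k\gr(Z'_k).
\end{equation}
The last assertion of Lemma \ref{contr} gives
$$\Delta_k:=Z'_k-Z_k=t_1\cdots t_kH_k,\qquad v_r(H_k)\geq-w-2\sum_{j=1}^k\frac w{q^j}\geq-\rho_0 .$$
By \eqref{gap}, $v_r(\Delta_k)$ is bounded below by a positive constant for large $k$.

The matrices $P^{\pm1}$ and the elements $\mu^{\pm1}$ are defined over $\R_{r_1}$ for some $r_1$, by Lemma \ref{inverse}. When $q^kr\geq r_1$, it follows that $P_k^{\pm1}$ is defined over $\R_r$ and $v_r(P_k^{\pm1})\geq q^{-k}v_{r_1}(P^{\pm1})$. The same holds for $\mu_k^{\pm1}$. These valuations are thus at least $-o(1)$ as $k\to\infty$. \\

\emph{Step 2: the estimate, assuming a bound on $\zeta$.} Let $r'\geq r$, and assume that $\zeta$ is defined over $\R_{r'}$ with $v_{r'}(\zeta)\geq0$. By \eqref{spans}, we have a block triangular matrix
$$\begin{pmatrix}1&0\\-\zeta&1\end{pmatrix}P_k\begin{pmatrix}1&0\\Z_k&1\end{pmatrix}=\begin{pmatrix}S_k&S'_k\\0&J_k\end{pmatrix},$$
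and it sends $\gr(\Delta_k)$ to $\gr(\sigma\zeta-\zeta)$. This matrix and its inverse have valuation $v_{r'}$ at least $-o(1)$. So do $S_k^{\pm1}$, $S_k'$ and $J_k^{\pm1}$. For large $k$ the same is true of $(S_k+S'_k\Delta_k)^{\pm1}$, by the bound on $\Delta_k$. Since $\sigma\zeta-\zeta=J_k\Delta_k(S_k+S'_k\Delta_k)^{-1}$, we obtain
\begin{equation}\label{E}
E=\mu_k^{-1}J_kH_k(S_k+S'_k\Delta_k)^{-1}.
\end{equation}
Therefore $E$ is defined over $\R_{r'}$. Letting $k\to\infty$ gives $v_{r'}(E)\geq-\rho_0$. \\

\emph{Step 3: removing the assumption.} Under the assumption of Step 2, the inequality \eqref{gap} shows that $v_{r'}(\sigma\zeta)\geq0$. Hence $\zeta$ is defined over $\R_{r'/q}$, and $v_{r'/q}(\zeta)\geq0$.

The entries of $\zeta$ are quotients of elements of $\Ai$ with denominators prime to $p$, and $v(\bar\zeta)\geq0$. So the assumption holds for $r'=q^br$ with $b$ large. By descending induction on $b$, it holds for $r'=r$. \\

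\emph{Step 4: specialization.} Take $r=1$. By \eqref{spans} we have $(-\zeta\ \ 1)P_1\col1{Z_1}=0$, with $Z_1=C_1A_1^{-1}$. This is an identity over $\R_1[1/\sigma^{-1}(\pi)]$, and $\theta$ extends to this ring. The matrices $\theta(P_1)$ and $\theta(A_1)$ are invertible. Thus $L=\theta(P_1)\gr(\theta Z_1)$ has dimension $d$ and is contained in $\gr(\theta\zeta)$.
\end{proof}

\noindent The factors on either side of $H_k$ in \eqref{E} have valuation at least $-o(1)$, and so do their inverses. Reducing modulo $p$, we get a relation which will be used in the last section:
\begin{equation}\label{limit}
v(\bar E)=\lim_{k\to\infty}v(\bar H_k).
\end{equation}

\begin{theo}\label{estimate}
For a Frobenius datum of exponent $w<q/(q+1)$, one has
$$\psi(\delta(L))=\|\per(E)\|\leq\frac{q+1}{q-1}\,w .$$
\end{theo}

\begin{proof}
The class of $\theta(\zeta)$ is $\per(E)$, so the equality follows from Proposition \ref{key} and \eqref{graph}. Since $r_0=(q-1)\rho_0/q$, the inequality follows from Proposition \ref{perbound}.
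\end{proof}

\section{The canonical filtration}

\subsection{Definition and existence}

\begin{lemm}\label{funct}
Let $g:T_1\to T_2$ be a map of finite free $O_F$-modules, which sends a subspace $L\subset T_1\otimes K$ into a subspace $L'\subset T_2\otimes K$. Let $T_1'$ and $T_2'$ approximate $L$ and $L'$ to an order $s>n-1$. Then $g(T_1')\subset T_2'+p^nT_2$.
\end{lemm}

\begin{proof}
The matrix of $T_1'\to T_2/T_2'$ has entries in $O_F\cap\m_s$, which is contained in $p^nO_F$.
\end{proof}

\noindent Taking for $g$ the identity shows that the following definition involves no choice.

\begin{defi}
Assume that $\delta(L)>n-1$. We set $\Can_n(L)=T'/p^n\subset T/p^n$, where $T'$ approximates $L$ to some order $s>n-1$.
\end{defi}

The summand $\Can_n(L)$ is free of rank $\dim L$ over $O_F/p^n$, and it reduces to $\Can_{n-1}(L)$. It is functorial by Lemma \ref{funct}. Its formation commutes with orthogonals and tensor products, since these operations preserve approximations of a given order.

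\begin{theo}\label{main}
Let $X$ be a smooth proper formal scheme over $O_K$ satisfying Hypothesis \ref{hyp}. For all $m$ and $i$, one has
$$\psi_p(\delta(L_i))\leq\frac{p+1}{p-1}\,w_i .$$
If $w_i<1/(p^{n-2}(p+1))$, then $\Can_n(L_i)\subset H^m(X_K,\Z/p^n)$ is defined, and is a direct summand free of rank $d_i$. Whenever they are defined, these summands have the following properties.
\begin{enumerate}
\item They increase with $i$, and are preserved by pullbacks.
\item The cup product of the summands of indices $i$ and $j$ lies in the summand of index $i+j$.
\item If $X$ has pure relative dimension $e$, then the summand of index $i$ in degree $m$ and the summand of index $e-i-1$ in degree $2e-m$ are the orthogonals of each other.
\item If $X$ descends to the ring of integers of a complete subfield $K_0$, they are stable under the continuous automorphisms of $K$ over $K_0$.
\end{enumerate}
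\end{theo}

\begin{proof}
The inequality is trivial if $d_i\in\{0,N\}$, since then $\delta(L_i)=\infty$. It is also trivial if $w_i\geq p/(p+1)$, since $\psi_p\leq p/(p-1)$. Otherwise it follows from Proposition \ref{normal} and Theorem \ref{estimate}.

The bound on $w_i$ gives $\psi_p(\delta(L_i))<\psi_p(n-1)$, so $\delta(L_i)>n-1$. We have $H^m(X_K,\Z/p^n)=T/p^n$, because the \'etale cohomology is torsion-free in all degrees. The four properties hold for the Hodge--Tate filtration, and they pass to $\Can_n$ by its definition and the remarks following it.
\end{proof}

\begin{rema}
When $w_i=0$, the subspace $L_i$ is defined over $\Q_p$, as one expects from \cite{BK}.
\end{rema}

\begin{rema}
The theorem is optimal. Let $\Z_p[\alpha]$ be the ring of integers of the unramified quadratic extension of $\Q_p$. Let $\mathcal{E}$ be a quasi-canonical lifting of level $s\geq1$ of a supersingular elliptic curve, relative to this extension. By \cite{Gr}, its Tate module is $\Z_p+p^s\alpha\Z_p$, and its Hasse invariant has valuation $1/(p^{s-1}(p+1))$. The Hodge--Tate line is an eigenline for $\alpha$. Its coordinate is therefore a conjugate of $-p^s\alpha$, and its depth is $s$.

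The inequality of the theorem is thus an equality for $\mathcal{E}$. For $n=s+1$, we have $w_0=1/(p^{n-2}(p+1))$, and $\Can_n$ is not defined. The product of $\mathcal{E}$ with an ordinary abelian scheme of dimension $m-1$ gives the same values of $w_0$ and $\delta(L_0)$ in degree $m$.
\end{rema}

\subsection{The degree of the canonical filtration}

Let $T'$ be a subspace of $T/p$. The module $\bar M\cap(T'\otimes K^\flat)$ is a direct summand of $\bar M=M/p$, stable by $\varphi$. We define $\deg T'$ to be the valuation of the determinant of $\varphi$ on this module, divided by $v(\varphi(\bar\xi))=p$. This is the analogue of the degree of a finite flat group scheme.

\begin{prop}\label{degree}
Assume that $w_i<p/(p+1)$. Then
$$\deg\Can_1(L_i)=\sum_{a\leq i}a\,h^a+ha_i .$$
The corresponding summand of $\bar M$ agrees with the $i$-th step of the conjugate filtration modulo $\m_s$, where $s=\min(1,p(1-w_i))$.
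\end{prop}

\begin{proof}
We can assume that $0<d_i<N$. We work over $K^\flat$ and omit the bars. Apply Lemma \ref{contr} to $U$ and $t=\varphi(\xi)$, with $s=w$, and put $\Theta(Z)=R(\varphi Z)$. The map $\Theta$ preserves the set of matrices of valuation at least $-w$. By \eqref{diff},
$$v(\Theta Z'-\Theta Z)+w\geq p\,(v(Z'-Z)+w)+p-(p+1)w .$$
So the sequence $\Theta^k(0)$ converges to a fixed point $Z$.

By \eqref{transport}, we have $P\gr(\Theta^k(0))=\gr(\varphi^k\zeta)$. Since $v(\varphi\zeta-\zeta)>0$, the sequence $\varphi^k\zeta$ converges to the matrix over $\mathbb{F}_p$ which is the residue class of $\zeta$. This is also the residue class of $\theta(\zeta)$, because Proposition \ref{key} holds for some $r<1$. Hence $P\gr(Z)=\Can_1(L_i)\otimes K^\flat$.

Let $Y$ be the matrix attached to $\varphi Z$ in Lemma \ref{contr}. Then $v(Y)\geq p(1-w)$, and $U\col1Y=\col1Z(A+BY)$. The columns of this matrix are thus a basis of $\bar M\cap\gr(Z)$, which proves the second assertion. By \eqref{transport}, the matrix of $\varphi$ in this basis is $\varphi(\xi)^{\ba'}\varphi(A+BY)$. Finally $v(\det(A+BY))=v(\det A)=ha_i$.
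\end{proof}

\subsection{The $\mu$-ordinary case}\label{secmu}

Let now $M$ be any finite free Breuil--Kisin--Fargues module, that is a finite free $\Ai$-module with a semilinear isomorphism $\varphi:M[1/\xi]\simeq M[1/\varphi(\xi)]$. Put $T=(M\otimes W(K^\flat))^{\varphi=1}$. Then $M[1/\pi]=T\otimes\Ai[1/\pi]$, by \cite{BMS} Lemma 4.26. Assume that $O_F$ acts on $M$. We have $M=\bigoplus_{j\in\Z/f}M_j$, where $O_F$ acts on $M_j$ through $\varphi^j$. We consider the component $M_0$; the other ones are reached by twisting the action.

There is a basis $(x_k)$ of $T\otimes_{O_F}B_{dR}^+$, and integers $b_1\leq b_2\leq\cdots$, such that $(\xi^{b_k}x_k)$ is a basis of $M_0\otimes B_{dR}^+$. Fix $d$ with $b_d<b_{d+1}$. The corresponding step $L\subset T\otimes_{O_F}K$ of the Hodge--Tate filtration is spanned by the reductions of $x_1,\dots,x_d$.

To define a Hasse invariant we follow the idea of Goldring and Nicole (\cite{GN}), which is to divide exterior powers of the Frobenius. Let $\varphi_j:\bigwedge^dM_{j-1}\to\bigwedge^dM_j$ be the product of $\bigwedge^d\varphi$ by the power of $\varphi(\xi)$ which makes it integral and non-zero modulo $\varphi(\xi)$. The elementary divisors of $\varphi:M_0\to M_1$ at $\varphi(\xi)$ have exponents $b_k$. So $\varphi_1$ has rank one modulo $\varphi(\xi)$. Let $\mathcal{K}$ be the kernel of $\bigwedge^dM_0\to\bigwedge^dM_1/\varphi(\xi)$. The quotient $\mathcal{L}=\bigwedge^dM_0/\mathcal{K}$ is a torsion-free $O_K$-module of finite type, hence is free of rank one.

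The $\sigma$-linear map $\Psi=\varphi_f\circ\dots\circ\varphi_1$ sends $\mathcal{K}$ into $\sigma(\xi)\bigwedge^dM_0$. Since $\sigma(\xi)\in(p,\xi)$, it induces a semilinear endomorphism of $\mathcal{L}/p$.

\begin{defi}
The $\mu$-ordinary Hasse invariant $Ha(M,d)$ is this endomorphism of $\mathcal{L}/p$. Its valuation is a real number in $[0,1]$.
\end{defi}

\begin{theo}\label{muord}
One has $\psi_q(\delta(L))\leq\frac{q+1}{q-1}\,v(Ha(M,d))$. In particular, if $v(Ha(M,d))<1/(q^{n-2}(q+1))$, then $\Can_n(L)\subset T/p^n$ is defined, and is free of rank $d$ over $O_F/p^n$.
\end{theo}

\begin{proof}
We can assume that $v(Ha(M,d))<q/(q+1)$. Choose a basis of $\bigwedge^dM_0$ in which all the vectors but the first lie in $\mathcal{K}$. The matrix of $\Psi$ is $U\sigma(\xi)^\ba$, with $\ba=(0,1,\dots,1)$ and $U$ over $\Ai$. The first entry of $U$ lifts $Ha(M,d)$. Let $P$ be the matrix of the isomorphism $\bigwedge^dM_0[1/\pi]\simeq\bigwedge^dT\otimes_{O_F}\Ai[1/\pi]$. We obtain a Frobenius datum of exponent $v(Ha(M,d))$, whose subspace is a line.

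The matrix $P$ is a scalar multiple of $\sigma^{-1}(PU)\xi^\ba$. The latter has entries in $B_{dR}^+$, and its reduction modulo $\xi$ has this line as its image. So the line is $\bigwedge^dL$. Write $L=\gr(z)$ with $z$ integral. The affine coordinates of $\bigwedge^dL$ are the minors of $z$ up to sign, and they include the entries of $z$. Hence $\delta(L)\geq\delta(\bigwedge^dL)$ by \eqref{graph}, and we conclude by Theorem \ref{estimate}.
\end{proof}

\section{The case of $p$-divisible groups}

In this section $q=p$. Let $G$ be a $p$-divisible group over $O_K$ of height $N$ and dimension $N-d$. We assume that $0<d<N$, the other cases being trivial.

Let $M$ be the contravariant Breuil--Kisin--Fargues module of $G$ (\cite{SW} Theorems 14.4.1 and 17.5.2, \cite{La}, \cite{ALB}). Its \'etale realization $T$ is the dual of the Tate module. The quotient $M/(p,\xi)$ is the Dieudonn\'e module of $G$ over $O_K/p$, with Frobenius induced by $\varphi$, and Verschiebung induced up to a unit by $\varphi(\xi)\varphi^{-1}$. Any basis of this quotient whose last $N-d$ vectors span the Hodge filtration lifts to a basis of $M$ in which $\varphi$ has matrix $U\varphi(\xi)^\ba$, with $U\in GL_N(\Ai)$ and $\ba=(0,\dots,0,1,\dots,1)$. Every matrix $U\in GL_N(\Ai)$ occurs for some $G$.

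We thus get a Frobenius datum with $c=1$, whose subspace $L$ is the Hodge--Tate subspace. We put $\delta(G)=\delta(L)$ and $w(G)=\min(w,1)$, and we write $U^{-1}=\mat{A'}{B'}{C'}{D'}$. Modulo $(p,\xi)$, the Frobenius and the Verschiebung have matrices $\mat A0C0$ and $\mat00{C'}{D'}$. Over $K^\flat$, the block $A$ is invertible if and only if $D'$ is, and then
\begin{equation}\label{schur}
D'^{-1}=D-CA^{-1}B,\qquad A^{-1}=A'-B'D'^{-1}C' .
\end{equation}
Hence $w=-v(\bar D'^{-1})$. This is a matrix form of the compatibility of the Hasse invariant with duality (compare \cite{Bi} section 2).

\subsection{The converse inequality}

\begin{lemm}\label{ghost}
Let $x\in\Ai$ and $s\geq0$. If $v(\theta\varphi^kx)\geq s$ for all $k\geq0$, then $v(\bar x)\geq\psi(0)-\psi(s)$.
\end{lemm}

\begin{proof}
Put $g(s)=\psi(0)-\psi(s)$. We have $g(s)=s$ for $s\leq1$, and $g(s)=1+g(s-1)/p\leq s$ for $s\geq1$. Write $x=[u]+\xi\varphi^{-1}(x')$, with $u^\sharp=\theta(x)$ and $x'\in\Ai$. Then $v(\bar x)\geq\min(s,1+v(\bar x')/p)$, which settles the case $s\leq1$. For $k\geq1$ we have
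$$\theta\varphi^k(x)=(u^\sharp)^{p^k}+(p-p^{p^k})\,\theta\varphi^{k-1}(x').$$
If $s>1$, the element $x'$ therefore satisfies the hypothesis for $s-1$. We conclude by induction on $\lceil s\rceil$.
\end{proof}

\begin{theo}\label{converse}
One has $w(G)\leq\psi_p(\delta(G))\leq\frac{p+1}{p-1}\,w(G)$.
\end{theo}

\begin{proof}
The second inequality follows from Theorem \ref{estimate}, or is trivial if $w\geq p/(p+1)$. For the first one, we can assume that $\psi(\delta(G))<1$. Let $s<\delta(G)$ be such that $\rho=\psi(s)<1$. It suffices to prove that $w\leq\rho$.

Choose a basis of $T$ whose first $d$ vectors span a summand approximating $L$ to order $s$. By Lemma \ref{inverse} (2), the matrices $P$ and $\mu P^{-1}$ have entries in $\Ai$. Since $P=\varphi^{-1}(PU)\xi^\ba$, the columns of $\theta(P)$ lie in $L\cap O_K^N$. So do those of $\theta\varphi^k(P)$ for $k\geq0$, because $\varphi^k(P)\in P\cdot M_N(\Ai)$. Let $\ell$ be the matrix formed by the last $N-d$ rows of $P$. We have shown that $v(\theta\varphi^k\ell)\geq s$ for all $k$. Lemma \ref{ghost} gives $v(\bar\ell)\geq v(\bar\mu)-\rho$.

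We now work over $K^\flat$ and omit the bars. Put $\lambda=\ell/\mu=(x\ \ y)$, where $y$ is square. Then $v(\lambda)\geq-\rho$. The last $N-d$ columns of $\mu P^{-1}$ form an integral right inverse of $\lambda$. The relation $\varphi(\ell)=\ell U\varphi(\xi)^\ba$ becomes
$$\lambda=\varphi(\xi)\varphi(x)\,(A'\ \ B')+\varphi(y)\,(C'\ \ D').$$
The first term has valuation at least $p-p\rho>0$. So the second term $\lambda'$ satisfies $v(\lambda')\geq-\rho$, and it also has an integral right inverse. It follows that $\varphi(y)$, and hence $y$, is invertible with integral inverse. The matrix $y'=\varphi(y)D'$ differs from $y$ by a matrix of positive valuation, so it too has an integral inverse. Therefore $D'$ is invertible, and
$$D'^{-1}(C'\ \ D')=y'^{-1}\lambda'$$
has valuation at least $-\rho$. Multiplying on the right by $\col BD$ gives $v(D'^{-1})\geq-\rho$. By \eqref{schur}, $w\leq\rho$.
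\end{proof}

The theorem has a consequence which does not mention periods.

\begin{coro}
Let $G\to G'$ be an isogeny of $p$-divisible groups over $O_K$, whose kernel is killed by $p^k$. Then $w(G')\leq\frac{p+1}{p-1}\,p^k\,w(G)$.
\end{coro}

\begin{proof}
The two groups have the same subspace $L$, and their lattices satisfy $p^kT\subset T'\subset T$. A rational subspace which approximates $L$ to order $s>k$ for $T$ approximates it to order $s-k$ for $T'$. Thus $\delta(G')\geq\delta(G)-k$, and $\psi(\delta(G'))\leq p^k\psi(\delta(G))$.
\end{proof}

\subsection{The exact formula}

The first step is valid in every weight. Put
$$\kappa=\frac{(p+1)(2p-1)}{p^2(p-1)} .$$
We have $\kappa<1$ if and only if $p\geq5$.

\begin{prop}\label{leading}
Consider any Frobenius datum with $q=p$ and $w\leq1/3$. Then
$$\max\big(\psi(\delta(L)),\kappa w\big)=\max\big(-v(\bar E),\kappa w\big).$$
\end{prop}

\begin{proof}
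Write $E=[\bar E]+pE'$, where the Teichm\"uller lift is taken entry by entry. By Proposition \ref{key}, $v_r(E')\geq-\rho_0-r$ for all $r>r_0$. Since $v_r$ increases with $r$, we get $v_r(E')\geq-(\rho_0+r_0)$ for all $r>r_0$. We have $\rho_0+r_0=p\kappa w<p/(p-1)$, so Proposition \ref{perbound} applies. It gives $\|p\per(E')\|\leq\kappa w$.

On the other hand, $\|\per([\bar E])\|=\max(-v(\bar E),0)$ by Propositions \ref{perbound} and \ref{perexact}. Since $\psi(\delta(L))=\|\per(E)\|$, the result follows from the ultrametric inequality.
\end{proof}

It remains to compute $v(\bar E)$ for a $p$-divisible group, using only data modulo $p$.

\begin{lemm}\label{perturb}
Let $w<1-1/p$ and $0\leq l\leq k$. For $l\leq j\leq k$, let $Q_j$ and $\tilde Q_j$ be square matrices over $O^\flat$, with $v(Q_j^{-1})\geq-w/p^j$ and $v(\tilde Q_j-Q_j)\geq1/p^j$. Then there are invertible matrices $g$ and $g'$ over $O^\flat$ such that
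$$\tilde Q_k\cdots\tilde Q_l=g\,Q_k\cdots Q_l,\qquad\tilde Q_l\cdots\tilde Q_k=Q_l\cdots Q_k\,g' .$$
\end{lemm}

\begin{proof}
Write $\tilde Q_j=(1+\eta_j)Q_j$, with $v(\eta_j)\geq(1-w)/p^j$, and put $\Pi_j=Q_k\cdots Q_{j+1}$. We replace the factors $\tilde Q_j$ by $Q_j$ one at a time, starting from the left. This shows that $g$ is a product of the matrices $1+\Pi_j\eta_j\Pi_j^{-1}$. They are invertible over $O^\flat$, because
$$v(\Pi_j\eta_j\Pi_j^{-1})\geq\frac1{p^j}\Big(1-w-\frac w{p-1}\Big)>0 .$$
The second equality follows by transposition.
\end{proof}

\begin{theo}\label{exact}
Assume that $p\geq5$ and $0<w(G)\leq1/3$. Let $\mat A0C0$ and $\mat00{C'}{D'}$ be the matrices of the Frobenius and the Verschiebung of $G$ over $O_K/p$, in a basis whose last vectors span the Hodge filtration. Choose any lifts of $A$, $C$ and $D'$ to $O^\flat$, and put $A_j=\varphi^{-j}(A)$, $D'_j=\varphi^{-j}(D')$. Then
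$$\psi_p(\delta(G))=-\lim_{k\to\infty}v\Big((D'_1\cdots D'_k)^{-1}\,C\,(A_k\cdots A_1A_0)^{-1}\Big).$$
\end{theo}

\begin{proof}
We work over $K^\flat$, and first take the lifts given by $\bar U$ and $\bar U^{-1}$. Let $\Gamma_k$ be the matrix in the statement. We have $\Gamma_{k-1}=D'_k\Gamma_kA_k$, so the sequence $v(\Gamma_k)$ is non-increasing. It is bounded below by $-\rho_0$. The relation $A^{-1}=A'+B'CA^{-1}$ shows that $v(\Gamma_0)=-w$. Hence $\rho=-\lim v(\Gamma_k)$ exists and lies in $[w,\rho_0]$.

By Lemma \ref{perturb}, changing the lifts of $A$ and $D'$ does not change $v(\Gamma_k)$. Changing the lift of $C$ adds to $\Gamma_k$ a matrix of valuation at least $1-\rho_0>0$. So $\rho$ does not depend on the lifts.

We now use the notation of the proof of Proposition \ref{key}, reduced modulo $p$. Put $Y_j=t_jZ_{j-1}$ and $Y'_j=t_jZ'_{j-1}$. These matrices have valuation at least $(1-w)p^{1-j}\geq p^{-j}$. Applying the first identity of \eqref{schur} to the matrix $U_j\mat10{Y_j}1$ gives $D_j-Z_jB_j=(D'_j-Y_jB'_j)^{-1}$. The relation \eqref{diff} thus reads
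$$H_j=(D'_j-Y_jB'_j)^{-1}\,H_{j-1}\,(A_j+B_jY'_j)^{-1},\qquad H_0=CA^{-1}.$$
By Lemma \ref{perturb}, $v(H_k)=v(\Gamma_k)$ for all $k$. So $v(\bar E)=-\rho$ by \eqref{limit}. Since $\rho\geq w>\kappa w$, Proposition \ref{leading} gives $\psi(\delta(G))=\rho$.
\end{proof}

\subsection{Relation with the partial Hasse invariants}

Let $G$ have height $2f$ and an action of $O_F$, and assume that $\omega_G=\bigoplus_{i\in\Z/f}\omega_{G,i}$ with each $\omega_{G,i}$ of rank one. Let $e_i$ be the valuation of the partial Hasse invariant, that is of the Verschiebung $\omega_{G,i}\to\omega_{G,i-1}^{(p)}$ modulo $p$. Then $w(G)=\max_ie_i$. The depth is still taken with respect to $\Z_p$.

\begin{coro}
Assume that $p\geq5$ and that $e_i\leq1/3$ for all $i$. Then
$$\psi_p(\delta(G))=\max_i\Big(e_i+\frac2{p^f-1}\sum_{k=0}^{f-1}p^ke_{i-k}\Big).$$
\end{coro}

\begin{proof}
We can assume that $w(G)>0$. In a basis compatible with the action, $U$ consists of invertible blocks of size $2$, going from the component $i-1$ to the component $i$. In the $i$-th block, the entry of $A$ has valuation $e_i$, and so has the entry of $D'$ in the inverse block. The entry $c_i$ of $C$ is a unit if $e_i>0$. The matrix $\Gamma_k$ is therefore diagonal, and its entries have valuations
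$$v(c_i)-e_i-2\sum_{j=1}^kp^{-j}e_{i+j}.$$
The indices with $e_i=0$ do not affect the maximum, since $2w(G)/(p-1)<w(G)$. It remains to let $k\to\infty$ and to sum the periodic series.
\end{proof}

\begin{rema}
The sum $\sum_kp^ke_{i-k}$ is the valuation, before truncation, of the $\mu$-ordinary partial Hasse invariant attached to $i$ (see \cite{Bi} section 1.2).
\end{rema}

\begin{rema}
The blocks $\mat{[u_i]}110$, with $u_i\in O^\flat$, realize any values $e_i=v(u_i)$. If all the $e_i$ are equal, then $\psi_p(\delta(G))=\frac{p+1}{p-1}w(G)$. If only one of them is non-zero, then $\psi_p(\delta(G))=\frac{p^f+1}{p^f-1}w(G)$. Both constants in Theorem \ref{converse} are thus optimal for $p\geq5$.
\end{rema}

\begin{thebibliography}{BMS2}

\bibitem[AM]{AM} A. Abbes, A. Mokrane, \emph{Sous-groupes canoniques et cycles \'evanescents $p$-adiques pour les vari\'et\'es ab\'eliennes}, Publ. Math. IH\'ES 99 (2004).

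\bibitem[AG]{AG} F. Andreatta, C. Gasbarri, \emph{The canonical subgroup for families of abelian varieties}, Compos. Math. 143 (2007).

\bibitem[ALB]{ALB} J. Ansch\"utz, A.-C. Le Bras, \emph{Prismatic Dieudonn\'e theory}, Forum Math. Pi 11 (2023).

\bibitem[BO]{BO} P. Berthelot, A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BMS2]{BMS2} B. Bhatt, M. Morrow, P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem[Bi]{Bi} S. Bijakowski, \emph{Duality, refined partial Hasse invariants and the canonical filtration}, arXiv preprint, 2016.

\bibitem[BK]{BK} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

\bibitem[CHJ]{CHJ} P. Chojecki, D. Hansen, C. Johansson, \emph{Overconvergent modular forms and perfectoid Shimura curves}, Doc. Math. 22 (2017).

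\bibitem[DRW]{DRW} H. Diao, G. Rosso, J.-F. Wu, \emph{Perfectoid overconvergent Siegel modular forms and the overconvergent Eichler--Shimura morphism}, arXiv:2106.00094.

\bibitem[Fa]{Fa} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem[Fa2]{Fa2} L. Fargues, \emph{Application de Hodge--Tate duale d'un groupe de Lubin--Tate, immeuble de Bruhat--Tits du groupe lin\'eaire et filtrations de ramification}, Duke Math. J. 140 (2007).

\bibitem[GN]{GN} W. Goldring, M.-H. Nicole, \emph{The $\mu$-ordinary Hasse invariant of unitary Shimura varieties}, J. reine angew. Math. 728 (2017).

\bibitem[Gr]{Gr} B. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986).

\bibitem[Ha]{Hat} S. Hattori, \emph{Canonical subgroups via Breuil--Kisin modules}, Math. Z. 274 (2013).

\bibitem[He]{He} V. Hernandez, \emph{La filtration canonique des $\mathcal{O}$-modules $p$-divisibles}, arXiv preprint, 2016.

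\bibitem[Ka]{Ka} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973.

\bibitem[KL]{KL} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[La]{La} E. Lau, \emph{Dieudonn\'e theory over semiperfect rings and perfectoid rings}, Compos. Math. 154 (2018).

\bibitem[Na]{Na} A. Nath, \emph{Canonical subgroups and perfectoid Shimura varieties}, arXiv:2612.42188.

\bibitem[Ra]{Ra} J. Rabinoff, \emph{Higher-level canonical subgroups for $p$-divisible groups}, J. Inst. Math. Jussieu 11 (2012).

\bibitem[Sc]{Sc} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).

\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207, Princeton University Press, 2020.

\end{thebibliography}

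\end{document}
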